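# Learning a Sorted Index for Nearest Neighbor Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider exact nearest neighbor search over $n$ points in $\mathbb R^d$ when the query distribution can be sampled during preprocessing. Khanna, Padaki and Waingarten proved that, for $d=\operatorname{polylog}(n)$, a data structure with $O(nd)$ space and $o(nd)$ query time can be learned in polynomial time. Their hypotheses are that a balanced halfspace tree routes queries to their nearest neighbors and that both marginals are Gaussian-like. We give a short proof of this theorem under weaker hypotheses.

Their proof grows a tree by repeatedly finding sparse balanced cuts. Ours solves one convex program, projects the solution onto one random direction, and sorts. A query evaluates one polynomial and scans a short stretch of the sorted list.

## 1 Introduction

This paper concerns *nearest neighbor search*. A set $P\subset\mathbb R^d$ of $n$ points is preprocessed so that, given a query $q$, we can find a point of $P$ closest to $q$. A linear scan takes time $O(nd)$, and the aim is to be faster without using much more space.

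In the *data-driven* version of the problem, preprocessing may draw samples from the distribution of future queries. The question is then the following.

> If some simple data structure serves the query distribution well, can a fast one be found efficiently from samples?

**Balanced Halfspace Trees.** Khanna, Padaki and Waingarten [KPW26] study this question for trees that split space by hyperplanes until each region holds one data point. Such a tree is *perfect* if a random query lands in the same leaf as its nearest neighbor. They show that a perfect balanced tree, unknown to the algorithm, makes sublinear query time learnable, provided that regions bounded by few hyperplanes have low-degree polynomial approximations. Our purpose is to simplify the proof.

### 1.1 Related Work

The setting is an instance of data-driven algorithm design [GR17]. Cayton and Dasgupta [CD07] earlier used sample queries to tune nearest neighbor structures. The closest work is [KPW26], which contains the only previous proof of the theorem that we know. We keep four of its ideas: optimizing over polynomials, rounding a semidefinite solution with a Gaussian, truncating the perfect tree to obtain a certificate, and generalizing by VC dimension. We use none of its lemmas.

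Our other ingredients also have precedents. Eliminating a least-squares predictor to obtain a convex program over Gram matrices is the method of discriminative clustering [BH07, FPB16]. A penalty on squared inner products appears in the spectral contrastive loss [HWGM21]. Our rounding lemma is a variant of the three-point projection estimate of Kleinberg [Kle97] and of Dasgupta and Sinha [DS13], and we derive it from the random hyperplane identity of [GW95]. Predicting a position in a sorted array is the idea behind learned indexes [KBC+18]. Placing the data by one rule and routing queries by another has been explored empirically [DIRW20, BFS+26].

### 1.2 Our Results

**Theorem 1.1 (Main Theorem, informal version of Theorem 5.2).** *Let $P\subset\mathbb R^d$ have $n$ points, where $d=n^{o(1)}$. Suppose that*

- *the query distribution admits a perfect $1/3$-balanced halfspace tree, and*
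- *intersections of halfspaces have low-degree polynomial approximations under the query distribution.*

*Then a polynomial-time algorithm learns, with probability $1-o(1)$, a data structure with $O(nd)$ space and $o(nd)$ query time that finds a nearest neighbor of a random query with probability $1-o(1)$.*

This contains the main theorem of [KPW26]. That theorem assumes approximations of *unions* of intersections, in three moments, under both the query and the nearest neighbor marginals. We need only single intersections, the second moment, and the query marginal.

**Remark 1.2 (Scope).** For $d=\operatorname{polylog}(n)$ our query time is $nd/(\log n)^{\Omega(1)}$, as in [KPW26]. The data structure is a sorted array rather than a partition tree. We do not reprove the separate results of [KPW26] on the balanced halfspace cut problem, which our argument bypasses.

## 2 Technical Overview

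The proof in [KPW26] first builds an algorithm for one balanced cut, using a semidefinite program with a fourth-moment constraint, Gaussian rounding, and a Cheeger-type threshold argument. It applies this algorithm recursively to conditional distributions, tests the mass of each node, and analyzes the resulting tree through Dasgupta's hierarchical clustering cost. We replace all of this with two steps.

**Step 1: Embedding.** We assign a unit vector $v_p$ to each data point and a vector $U(q)$, polynomial in $q$, to each query. We ask that $U(q)$ be close to the vector of its nearest neighbor, and that this vector be nearly orthogonal to most others. Finding the best such embedding on a sample is a convex problem. The perfect tree certifies that a good embedding exists: cut it off at a small depth and give each region its own coordinate.

**Step 2: Sorting.** We project everything onto a random line. Two close vectors rarely have a distant vector projected between them. So, once the dataset is sorted along the line, few points separate a query from its nearest neighbor.

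Two choices account for the savings. First, the data vectors are free variables of unit length. No small set of points can carry all the variance, so no fourth-moment constraint is needed. Second, near-orthogonality separates the dataset into many parts at once, so no recursion is needed.

## 3 Preliminaries

Let $\mathcal D$ be the distribution of $(q,p^\star)$, where $q$ is a random query and $p^\star\in P$ is its nearest neighbor. Let $\mu$ be the distribution of $p^\star$, and let $\nu$ be uniform on $P$. As in [KPW26], algorithms use real arithmetic and can sample Gaussians. We fix
$$k:=\left\lfloor\frac{\log n}{2\log(d+1)}\right\rfloor,\qquad N:=\binom{d+k}{k}\le(d+1)^k\le\sqrt n .$$
Thus $k\le\log_2 n$, and $k\to\infty$ when $d=n^{o(1)}$. Let $\psi(x)\in\mathbb R^N$ list the monomials of degree at most $k$ at $x$. It can be computed with $O(N)$ operations, since each nonconstant monomial is a variable times an earlier one.

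### 3.1 The Two Hypotheses

**Definition 3.1 (Halfspace Tree).** A *halfspace tree* is a rooted binary tree with a region of $\mathbb R^d$ at each node. The root has $\mathbb R^d$, each internal node divides its region between a halfspace and its complement, and each leaf region contains exactly one point of $P$.

- The tree is *perfect* if $q$ and $p^\star$ almost surely lie in the same leaf region.
- It is *$1/3$-balanced* if, for one of the measures $\lambda\in\{\mu,\nu\}$, every child has at least a third of its parent's $\lambda$-mass.

Balance is measured by $\nu$ in the introduction of [KPW26] and by $\mu$ in its Section 6. We allow either.

**Definition 3.2 (Approximability).** For $c\ge1$, we call $\mathcal D$ *$c$-approximable* if the following holds for all $J\ge1$ and $\varepsilon\in(0,1)$. For every intersection $C$ of at most $J$ halfspaces, there is a polynomial $A$ of degree at most $(2^J/\varepsilon)^c$ with
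$$\mathbb E\big[(A(q)-\mathbf 1_C(q))^2\big]\le\varepsilon .$$

The formal main theorem of [KPW26] assumes that the $\pm1$ indicator of any disjoint union of $R$ such intersections is approximated to error $\varepsilon$ in degree $(R2^J/\varepsilon)^{c_1}$. Taking $R=1$, keeping only the second moment under queries, and replacing $A$ by $(A+1)/2$ gives Definition 3.2 with $c=\max\{c_1,1\}$. The error becomes $\varepsilon/4$. This slack lets us treat open and closed halfspaces alike, because a small shift of the boundary exchanges the two types up to arbitrarily small probability.

### 3.2 Standard Tools

**Fact 3.3 (Ellipsoid Method [GLS88, Chapter 4]).** *Let $\mathcal E_n$ be the set of positive semidefinite $n\times n$ matrices with unit diagonal. Given a convex quadratic function $F$ with rational coefficients and a rational $\eta>0$, one can find in polynomial time an $X\in\mathcal E_n$ with $F(X)\le\min_{\mathcal E_n}F+\eta$.*

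The method applies because $\mathcal E_n$ has an efficient separation oracle and, in off-diagonal coordinates, lies between the cubes $[-1/n,1/n]^{\binom n2}$ and $[-1,1]^{\binom n2}$.

**Fact 3.4 (VC Inequality [Ver18, Theorem 8.3.23]).** *Let $\mathcal H$ be a class of events of VC dimension at most $D$, where $D\ge1$. If $S$ consists of $m$ independent samples from $\mathcal D$, and $\Pr_S$ denotes frequency in $S$, then*
$$\mathbb E_S\sup_{H\in\mathcal H}\big|\Pr\nolimits_S[H]-\Pr\nolimits_{\mathcal D}[H]\big|=O\big(\sqrt{D/m}\big).$$

We also use that halfspaces in $\mathbb R^D$ have VC dimension $D+1$.

## 4 Learning a Sorted Index: Theorem 4.2

A *sorted index* $I$ consists of a key $\kappa(p)\in\mathbb R$ for each $p\in P$ and a polynomial $A$ of degree at most $k$. It stores the points as $p_1,\dots,p_n$ in nondecreasing order of key, using space $O(nd)$.

Fix a *scan radius* $s\in\{1,\dots,n\}$. On query $q$, we find by binary search the number $t$ of keys that are at most $A(q)$. We then return the point closest to $q$ among the $p_j$ with $t-s<j\le t+s$. This takes time $O(\sqrt n+sd)$.

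Set $\kappa(p_j)=-\infty$ for $j<1$ and $\kappa(p_j)=+\infty$ for $j>n$. The point $p_j$ is scanned exactly when $j-s\le t<j+s$, that is, when
$$\kappa(p_{j-s})\le A(q)<\kappa(p_{j+s}).\tag{1}$$
We say that $I$ *misses* $(q,p^\star)$ if $p^\star$ is not scanned. Otherwise it returns a nearest neighbor. Write $\operatorname{miss}_{\mathcal D}(I)$ for the probability of a miss, and $\operatorname{miss}_S(I)$ for its frequency in a sample $S$.

**Definition 4.1 (Embedding and Loss).** An *embedding* consists of unit vectors $v_p\in\mathbb R^n$ for $p\in P$ and a map $U:\mathbb R^d\to\mathbb R^n$ whose coordinates are polynomials of degree at most $k$. Its *loss* on a pair is
$$\ell(q,p^\star):=\|U(q)-v_{p^\star}\|^2+\frac1n\sum_{p\in P}\langle v_p,v_{p^\star}\rangle^2 .$$
Let $\mathrm{opt}$ be the infimum of $\mathbb E_{\mathcal D}[\ell]$ over all embeddings.

> **Algorithm** $\mathsf{EmbedAndSort}(P,\mathcal D)$
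>
> 1. Draw a sample $S$ of $m=n^2$ pairs from $\mathcal D$.
> 2. Find an embedding whose average loss on $S$ is within $1/n$ of the minimum.
> 3. Draw $g\sim\mathcal N(0,I_n)$. Output the index with $\kappa(p)=\langle g,v_p\rangle$ and $A(x)=\langle g,U(x)\rangle$.

**Theorem 4.2.** *For every $P$ and $\mathcal D$, $\mathsf{EmbedAndSort}$ runs in time $\operatorname{poly}(n,d)$. For every scan radius $s$, its output $I$ satisfies*
$$\mathbb E\big[\operatorname{miss}_{\mathcal D}(I)\big]=O\Big(\frac ns\sqrt{\mathrm{opt}+1/n}\Big).$$

### 4.1 Proof of Theorem 4.2

We use one lemma for each line of the algorithm. They are proved in Subsection 4.2.

**Lemma 4.3 (Sampling).** *$\mathbb E_S\sup_I|\operatorname{miss}_S(I)-\operatorname{miss}_{\mathcal D}(I)|=O(n^{-1/2})$, where $I$ ranges over all sorted indexes.*

**Lemma 4.4 (Optimization).** *Line 2 can be carried out in polynomial time.*

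**Lemma 4.5 (Rounding).** *Fix an embedding and a pair $(q,p^\star)$. The index in Line 3 misses this pair with probability at most $(5n/s)\sqrt{\ell(q,p^\star)}$ over $g$.*

*Proof of Theorem 4.2, assuming the lemmas.* The running time follows from Lemma 4.4. Let $\widehat L$ be the average loss on $S$ of the embedding found in Line 2. Comparing it with an arbitrary fixed embedding and taking expectations gives $\mathbb E_S[\widehat L]\le\mathrm{opt}+1/n$.

Since $g$ is independent of $S$, we may apply Lemma 4.5 to each pair in $S$. By concavity of the square root,
$$\mathbb E_{S,g}\big[\operatorname{miss}_S(I)\big]\le\frac{5n}s\,\mathbb E_S\Big[\sqrt{\widehat L}\Big]\le\frac{5n}s\sqrt{\mathrm{opt}+1/n}.$$
By Lemma 4.3, replacing $\operatorname{miss}_S$ with $\operatorname{miss}_{\mathcal D}$ adds $O(n^{-1/2})$. This is absorbed in the bound because $s\le n$. ∎

### 4.2 Proofs of the Lemmas

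*Proof of Lemma 4.3.* Let $\mathcal H$ consist of the events $\{(q,p):A(q)<b(p)\}$, where $\deg A\le k$ and $b:P\to[-\infty,\infty]$. For finite $b$, the difference $A(q)-b(p)$ is a linear function of $(\psi(q),e_p)\in\mathbb R^{N+n}$, where $e_p$ is the standard basis vector indexed by $p$. On a finite set of pairs, infinite values of $b$ can be replaced by finite ones without changing the event. So $\mathcal H$ has VC dimension at most $N+n+1=O(n)$.

By (1), the event that $p^\star$ is scanned has the form $H\setminus H'$ with $H'\subseteq H$ and $H,H'\in\mathcal H$. Its probability is $\Pr[H]-\Pr[H']$ under both $S$ and $\mathcal D$. Now apply Fact 3.4 with $m=n^2$. ∎

*Proof of Lemma 4.4.* Write $S=\{(q_i,p_i^\star)\}_{i=1}^m$. Let $\Psi\in\mathbb R^{m\times N}$ have rows $\psi(q_i)$, let $Z\in\mathbb R^{m\times n}$ have rows $e_{p_i^\star}$, and let $V\in\mathbb R^{n\times n}$ have rows $v_p$. Writing $U(x)=W^\top\psi(x)$, we have
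$$\sum_{i=1}^m\|U(q_i)-v_{p_i^\star}\|^2=\|\Psi W-ZV\|_F^2 .$$
For fixed $V$ this is a least-squares problem, solved by $W=\Psi^+ZV$, where $\Psi^+$ is the pseudoinverse. Its value is $\operatorname{tr}(Z^\top\Pi Z\,VV^\top)$, where $\Pi=I_m-\Psi\Psi^+$ is an orthogonal projection. The least average loss for a given $V$ therefore depends only on the Gram matrix $X=VV^\top$, and equals
$$F(X)=\frac1m\operatorname{tr}(Z^\top\Pi Z\,X)+\frac1{mn}\sum_{i=1}^m\sum_{p\in P}X_{p,p_i^\star}^2 .$$
This is a convex quadratic, and the Gram matrices of $n$ unit vectors in $\mathbb R^n$ are exactly the members of $\mathcal E_n$.

The entries of $Z^\top\Pi Z/m$ lie in $[-1,1]$. Rounding them to rationals within $1/(4n^3)$ changes $F$ by at most $1/(4n)$ on $\mathcal E_n$. Fact 3.3 with $\eta=1/(2n)$ then gives an $X$ whose value is within $1/n$ of the minimum. Factor $X=VV^\top$ and set $W=\Psi^+ZV$. ∎

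*Proof of Lemma 4.5.* Say that $p\in P$ *intervenes* if $\kappa(p)$ lies in the closed interval with endpoints $A(q)$ and $\kappa(p^\star)$. If $p^\star=p_j$ is missed, then by (1) either all of $p_{j-s},\dots,p_j$ or all of $p_j,\dots,p_{j+s}$ intervene. By Markov's inequality, it suffices to bound the expected number of intervening points by $5n\sqrt\ell$, where $\ell=\ell(q,p^\star)$.

Put $u=U(q)$, $v=v_{p^\star}$ and $w=v_p$. We claim that
$$\Pr_g[\,p\text{ intervenes}\,]\le\|u-v\|+4\langle v,w\rangle^2.\tag{2}$$
We may assume that the right side is less than $1$. Then $\langle v,w\rangle<1/2$, so $\|v-w\|>1>\|u-v\|$. In particular,
$$\langle u-w,v-w\rangle=\|v-w\|^2+\langle u-v,v-w\rangle>0,$$
so $u-w$ and $v-w$ are nonzero and form an angle $\theta<\pi/2$. The distance from $v$ to the line through $w$ and $u$ equals $\|v-w\|\sin\theta$ and is at most $\|u-v\|$. Hence $\sin\theta\le\|u-v\|$.

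The point $p$ intervenes exactly when $\langle g,u-w\rangle\langle g,v-w\rangle\le0$. The projection of $g$ onto a plane containing these two vectors has a uniformly random direction, and the event consists of two arcs of length $\theta$. Its probability is therefore $\theta/\pi\le\frac12\sin\theta\le\|u-v\|$, which proves (2).

Finally, let $\beta=\frac1n\sum_p\langle v,v_p\rangle^2$. Summing (2) over $p$ bounds the expected number of intervening points by $n(\|u-v\|+4\beta)$. Here $\|u-v\|\le\sqrt\ell$, and $\beta\le\sqrt\beta\le\sqrt\ell$ because $\beta\le1$. ∎

## 5 Competing with Balanced Halfspace Trees

It remains to turn a perfect tree into an embedding of small loss. This is the only place where the two hypotheses are used.

**Lemma 5.1.** *Suppose that $\mathcal D$ is $c$-approximable and admits a perfect $1/3$-balanced halfspace tree. If $k\ge8^c$, then $\mathrm{opt}\le4k^{-1/(6c)}$.*

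*Proof.* Let $J=\lfloor(\log_8k)/c\rfloor\ge1$, and delete all nodes of depth greater than $J$. The leaf regions $C_1,\dots,C_r$ of the remaining tree partition $\mathbb R^d$, and $r\le2^J\le k\le n$. Each is an intersection of at most $J$ halfspaces. Definition 3.2 with $\varepsilon=4^{-J}$ gives polynomials $A_i$ of degree at most $8^{cJ}\le k$ such that $\mathbb E[(A_i(q)-\mathbf 1_{C_i}(q))^2]\le4^{-J}$. Define
$$v_p=e_i\quad\text{for }p\in P\cap C_i,\qquad\qquad U=(A_1,\dots,A_r,0,\dots,0).$$

Since the tree is perfect, $q$ and $p^\star$ almost surely lie in the same $C_i$. The first term of the loss therefore has expectation
$$\sum_{i=1}^r\mathbb E\big[(A_i(q)-\mathbf 1_{C_i}(q))^2\big]\le2^J4^{-J}=2^{-J}.$$

The second term has expectation $\sum_i\mu(C_i)\nu(C_i)$. A region of depth less than $J$ is a leaf of the original tree, so it has $\nu$-mass $1/n$. Such regions contribute at most $1/n$ in total. On the regions of depth $J$, the measure that balances the tree is at most $(2/3)^J$, and the other measure sums to at most $1$. They contribute at most $(2/3)^J$. Altogether,
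$$\mathrm{opt}\le2(2/3)^J+1/n\le3(2/3)^{(\log_8k)/c}+1/n\le4k^{-1/(6c)},$$
where the last step uses $(3/2)^6>8$ and $k\le n$. ∎

### 5.1 The Search Guarantee

**Theorem 5.2 (Formal version of Theorem 1.1).** *Let $c\ge1$ be a constant, let $d=n^{o(1)}$, and put $\delta=k^{-1/(36c)}=o(1)$. There is a polynomial-time algorithm that receives $P\subset\mathbb R^d$ of size $n$ and $n^2$ samples from $\mathcal D$, and outputs a data structure with space $O(nd)$ and query time $O(\delta nd)$. Suppose that*

- *$\mathcal D$ is $c$-approximable, and*
- *$\mathcal D$ admits a perfect $1/3$-balanced halfspace tree.*

*Then, with probability $1-O(\delta)$, the data structure returns a nearest neighbor with probability at least $1-\delta$ over $(q,p^\star)\sim\mathcal D$. If $d=\operatorname{polylog}(n)$, then $\delta=(\log n)^{-\Omega(1)}$.*

*Proof.* Run $\mathsf{EmbedAndSort}$ and use scan radius $s=\lceil\delta n\rceil$. The space is $O(nd)$. The query time is $O(\sqrt n+sd)=O(\delta nd)$, since $\delta\ge1/\log_2n$.

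For large $n$ we have $k\ge8^c$, so Lemma 5.1 gives $\mathrm{opt}+1/n\le5\delta^6$. Theorem 4.2 then gives $\mathbb E[\operatorname{miss}_{\mathcal D}(I)]=O(\delta^2)$. By Markov's inequality, $\operatorname{miss}_{\mathcal D}(I)\le\delta$ with probability $1-O(\delta)$. Finally, $d=\operatorname{polylog}(n)$ implies $k=\Omega(\log n/\log\log n)$. ∎

**Remark 5.3.** The algorithm need not know $c$. The choice $s=\lceil n/\log_2k\rceil$ gives query time $o(nd)$ and expected miss probability $o(1)$ for every constant $c$.

The proof also covers perfect trees with larger leaves. By Cauchy–Schwarz, the contribution $1/n$ in Lemma 5.1 is then replaced by at most $(\sum_C\mu(C)^2)^{1/2}$, summed over the leaves. This is the square root of the tree's cost in the sense of [KPW26], so any $o(1)$ bound on that cost suffices, with $s$ adjusted accordingly.

## A Gaussian-like Queries Are Approximable

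Approximability is a hypothesis of the main theorem, both here and in [KPW26], so the proof above does not depend on this appendix. For completeness, we verify the hypothesis for the Gaussian-like query distributions considered there. No condition on the dataset is needed. The method is that of [DGJ+10], which [KPW26] also builds on.

**Proposition A.1.** *Let $L,B\ge1$ be constants. Suppose that, for all unit vectors $h$, all $\theta\in\mathbb R$, all $\tau\in[0,1]$ and all integers $t\ge1$,*
$$\Pr\big[|\langle h,q\rangle-\theta|\le\tau\big]\le L\tau\qquad\text{and}\qquad\mathbb E|\langle h,q\rangle|^t\le(B\sqrt t)^t .$$
*Then $\mathcal D$ is $c$-approximable for some $c=c(L,B)$.*

*Proof.* We use two classical facts [Riv69, Chapter 1].

- (Jackson) A $\Lambda$-Lipschitz function on $[-R,R]$ is uniformly within $6\Lambda R/t$ of a polynomial of degree at most $t$.
- (Chebyshev) A polynomial of degree at most $t$ that is bounded by $M$ on $[-R,R]$ has absolute value at most $M(2|y|/R)^t$ at every $y$ with $|y|\ge R$.

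Hyperplanes have probability zero, so we may take $C=\bigcap_{j=1}^J\{x:\langle h_j,x\rangle\ge\theta_j\}$ with unit vectors $h_j$. Put $\tau=\varepsilon/(10JL)$. Let $\phi_j$ be $0$ below $\theta_j-\tau$, be $1$ above $\theta_j$, and be linear in between. Then $\Phi(x)=\prod_j\phi_j(\langle h_j,x\rangle)$ satisfies $\mathbb E[(\Phi-\mathbf 1_C)^2]\le JL\tau=\varepsilon/10$.

Put $t=\lceil2\cdot96^2B^2J/\tau^4\rceil$ and $R=16B\sqrt{2tJ}$. Jackson's theorem gives polynomials $a_j$ of degree at most $t$ with $|a_j-\phi_j|\le6R/(\tau t)\le\tau$ on $[-R,R]$. Let $A(x)=\prod_ja_j(\langle h_j,x\rangle)$ and $Y=\max_j|\langle h_j,q\rangle|$.

If $Y\le R$, then $|A(q)-\Phi(q)|\le(1+\tau)^J-1\le\varepsilon/5$. If $Y>R$, Chebyshev's bound gives
$$|A(q)-\Phi(q)|\le2^J(2Y/R)^{tJ}+1\le(8Y/R)^{tJ}.$$
The moment assumption gives $\mathbb E[(8Y/R)^{2tJ}]\le J4^{-tJ}\le1/t\le\varepsilon/10$. Therefore
$$\mathbb E[(A-\mathbf 1_C)^2]\le2\Big(\frac{\varepsilon^2}{25}+\frac\varepsilon{10}\Big)+2\cdot\frac\varepsilon{10}\le\varepsilon .$$
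The degree of $A$ is at most $tJ=O(B^2L^4J^6/\varepsilon^4)$. Since $2^J/\varepsilon\ge\max\{2,J/\varepsilon\}$, this is at most $(2^J/\varepsilon)^c$ for a suitable $c=c(L,B)$. ∎
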